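\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\toto{\rightrightarrows}
\def\B{\overline{B}}
\newcommand{\n}[1]{\left\lVert#1\right\rVert}
\newcommand{\m}[1]{\left\lvert#1\right\rvert}
\newcommand{\p}[1]{\left\langle#1\right\rangle}

\title{\textbf{Stacky geodesics by lifting paths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Del Hoyo and de Melo proved that the distance on the orbit space of a Riemannian groupoid is computed by stacky curves and that, in the proper case, stacky geodesics have a metric characterization and satisfy a Hopf-Rinow theorem.
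We give elementary proofs of these three results in their original generality.
The main tool is the horizontal lift of a path along the source map.
It makes unnecessary the linearization theorem, the Morita invariance of metrics and the stacky exponential map.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lie groupoid $G\toto M$ presents a differentiable stack $[M/G]$, which is a smooth substitute for the often singular orbit space $M/G$. Del Hoyo and Fernandes defined metrics on Lie groupoids \cite{dhf1} and showed that they descend to stacks \cite{dhf2}. Such a metric gives a pseudo-distance $d_N$ on $M/G$, considered earlier by Pflaum, Posthuma and Tang \cite{ppt}, in which moving within an orbit costs nothing.

Del Hoyo and de Melo \cite{dhdm} related $d_N$ to the curves and geodesics of $[M/G]$. Their paper has three main theorems, and we reprove all of them. We quote \cite{dhdm} with the numbering of its arXiv version, where they are Theorems 3.9, 4.17 and 4.20. The first one does not require properness.

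\begin{thm}[\ref{thm:length}]
Let $(G\toto M,\eta)$ be a Riemannian groupoid with $M/G$ connected. The infimum of the lengths of the stacky curves joining $[x]$ to $[y]$ equals $d_N([x],[y])$.
\end{thm}

A stacky curve $\alpha$ of unit speed is {\bf minimizing at} $\tau_0$ if $d_N(\alpha(\tau_0),\alpha(\tau))=\m{\tau-\tau_0}$ for all $\tau$ close to $\tau_0$. The second theorem says that this property detects geodesics.

\begin{thm}[\ref{thm:minimizing}]
Let $(G\toto M,\eta)$ be a proper Riemannian groupoid. A stacky curve of unit speed in $[M/G]$ is a geodesic if and only if it is minimizing at every time.
\end{thm}

The stack is {\bf geodesically complete} if each stacky geodesic is the restriction of one defined on $\R$. The third theorem is the analogue of Hopf-Rinow.

\begin{thm}[\ref{thm:hopf-rinow}]
Let $(G\toto M,\eta)$ be a proper Riemannian groupoid. The separated Riemannian stack $[M/G]$ is geodesically complete if and only if $(M/G,d_N)$ is complete.
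\end{thm}

The original proofs reduce local questions to a fixed point. They pass to a slice, which gets a groupoid metric from the Morita invariance theorem \cite[Thm 6.3.3]{dhf2}, and in the proper case they then apply the linearization theorem of \cite{dhf1}. Linearization also underlies the description of $d_N$ in \cite[Thm 6.1]{ppt} and the recent version of the Gauss lemma in \cite{mhv}. For the third theorem, \cite{dhdm} further uses that products of normal geodesics are geodesics, and that a global stacky exponential map is continuous.

None of these facts is needed here. We only use that the source and the target are Riemannian submersions, and the work is done by three observations.

\begin{itemize}
\item A stacky curve is locally of the form $\exp_x(\tau u(\tau))$, with $u$ a smooth curve of normal vectors at $x$. This gives the continuity of the speed and the first theorem.
\item Lifting a path horizontally along the source and projecting it by the target moves the path along the orbits without making it longer. In a proper groupoid the pieces of a short chain can thus be joined into a single path, and this computes $d_N$ locally.
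\item The classical construction of a geodesic aimed at a point works just as well when aimed at a Cauchy sequence, and the endpoint of that geodesic is the limit.
\end{itemize}

Several steps have antecedents. The use of length bounds to continue horizontal lifts goes back to Hermann \cite{hermann}. The device of moving a curve into a slice is taken from \cite[Prop.~3.6]{dhdm}, and case (b) of our Lemma \ref{lemma:lifting} is \cite[Prop.~4.10]{dhdm}. Proposition \ref{prop:balls} is a local form of the submetry property in \cite[Thm 6.1]{ppt}. Lifting a geodesic backwards from its endpoint, as in Proposition \ref{prop:gauss}, appears for complete metrics in \cite[Thm 3.3]{dhdm2}. The aiming construction is de Rham's \cite{derham}, and \cite[Prop.~4.19]{dhdm} applies it to two points of a stack. We prove all these steps below, assuming only basic Riemannian geometry and the generalities on groupoids and stacks recalled in the text.

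\medskip

{\bf Organization.}
In $\S 2$ we fix notation and list the classical facts that we use.
In $\S 3$ we prove the first theorem.
In $\S 4$ we turn to proper groupoids and prove the other two, which are independent of each other.

\section{Background: groupoids, metrics and normal vectors}

This section collects what we take from the literature, and derives the basic properties of normal geodesics. We write $s,t$ for the source and target, and $\tau,\sigma$ for times.

\subsection{Riemannian manifolds}

In a Riemannian manifold $M$ we denote by $L(a)$ the length of a path, by $d$ the distance (infinite between different components), and by $\B(y,r)$ the closed balls. We call $\epsilon>0$ {\bf admissible} at $y$ if $\exp_y$ is defined and is an embedding on the open ball of radius $2\epsilon$. Besides the first variation formula, we use the following facts; see \cite{lee} for the first two and \cite{hermann,oneill} for the third.

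\begin{enumerate}[(R1)]
\item If $\epsilon$ is admissible at $y$ and $r<2\epsilon$, then $\B(y,r)=\{\exp_y v:\n v\leq r\}$, which is compact, and $d(y,\exp_y v)=\n v$ for these $v$. Given $x$, every sufficiently small $\epsilon$ is admissible at all the points of $\B(x,\epsilon)$.
\item A broken geodesic of unit speed whose length is the distance between its endpoints has no corners, so it is a geodesic.
\item For a Riemannian submersion, horizontal lifts of geodesics are geodesics. A geodesic that is horizontal at one time is always horizontal, and projects to a geodesic.
\end{enumerate}

\subsection{Riemannian groupoids}

Let $G\toto M$ be a Lie groupoid. We write $G_x$ for the isotropy group of $x$, $O_x$ for its orbit, and $[x]$ for its class in $M/G$. Orbits are immersed submanifolds, and for an arrow $g:x\to y$ we have $T_xO_x=ds(\ker d_gt)$ and $T_yO_y=dt(\ker d_gs)$. The groupoid is {\bf proper} if $G$ is Hausdorff and $(s,t):G\to M\times M$ is a proper map. Then the groups $G_x$ are compact, the orbits are closed and embedded, and the stack $[M/G]$ is called {\bf separated}. See \cite{dh} for these facts.

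A {\bf Riemannian groupoid} in the sense of \cite{dhf1} carries a metric $\eta$ on its composable pairs of arrows, which induces metrics on $G$ and $M$ such that {\it $s$ and $t$ are Riemannian submersions}. This is the only property of $\eta$ that enters our proofs. The {\bf normal vectors} at an object $x$ and at an arrow $g$ are those in
$$N_x=(T_xO_x)^\perp \qquad\text{and}\qquad N_g=(\ker d_gs+\ker d_gt)^\perp.$$
We write $v^\perp$ for the normal component of a vector, and $\n v_N=\n{v^\perp}$.

If $w\in T_gG$ is $s$-horizontal then $\p{w,w'}=\p{ds(w),ds(w')}$ for all $w'\in T_gG$. Letting $w'$ run over $\ker d_gt$ we get, for such $w$,
\begin{equation}\label{eq:normal}
ds(w)\text{ is normal}\iff w\text{ is $t$-horizontal}.
\end{equation}
So for $g:x\to y$ the map $ds$ sends $N_g$ isometrically onto $N_x$, and it sends $N_g^\perp$ onto $T_xO_x$. The same holds for $dt$ and $y$. The resulting isometries $N_x\to N_y$, $v\mapsto g\cdot v$, form the {\bf normal representation}, and in particular $G_x$ acts linearly on $N_x$. It also follows that every curve $c$ in $G$ satisfies
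\begin{equation}\label{eq:transport}
c(\tau)\cdot (sc)'(\tau)^\perp=(tc)'(\tau)^\perp .
\end{equation}

By a {\bf lift} of a curve in $M$ we always mean an $s$-horizontal lift to $G$. A {\bf normal geodesic}, in $M$ or in $G$, is a geodesic whose velocity is always normal. Let $c$ be a local lift of a geodesic $a$. By \eqref{eq:normal}, $a'(\tau)$ is normal exactly when $c'(\tau)$ is $t$-horizontal, and by (R3) this does not depend on $\tau$. We draw two conclusions, to be used without further mention:
\begin{itemize}
\item a geodesic of $M$ whose velocity is normal at one time is a normal geodesic;
\item if $c$ is a lift of a normal geodesic $a$, then $c$ and $tc$ are normal geodesics, and the velocity of $tc$ is $c(\tau)\cdot a'(\tau)$.
\end{itemize}

\section{Curves and distances}

We recall stacky curves, put them in a convenient local form, and deduce the first theorem. From now on $(G\toto M,\eta)$ is a Riemannian groupoid and, as in the definition of $d_N$ in \cite{dhdm}, the space $M/G$ is connected. Otherwise one works on each component.

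\subsection{Stacky curves}

An {\bf isomorphism} from a curve $a:J\to M$ to a curve $b:J\to M$ is a smooth $k:J\to G$ with $sk=a$ and $tk=b$. Let $I$ be an open interval, covered by open subintervals $U_i$, listed from left to right, of which only consecutive ones meet. A {\bf good cocycle} consists of smooth curves $a_i:U_i\to M$ and isomorphisms $a_{i+1,i}$ from $a_i$ to $a_{i+1}$ over the overlaps $U_{i+1,i}=U_{i+1}\cap U_i$. An isomorphism between good cocycles on the same cover is a family of isomorphisms $h_i$ from $a_i$ to $b_i$ such that
$$h_{i+1}\,a_{i+1,i}=b_{i+1,i}\,h_i \qquad\text{on } U_{i+1,i}.$$
A {\bf stacky curve} $\alpha:I\to[M/G]$ is a good cocycle up to refinement and isomorphism. A useful refinement is {\bf trimming}: given nonempty open intervals $J_i\subset U_{i+1,i}$, we shrink the $U_i$ until the overlaps are the $J_i$.

A curve $a:J\to M$ {\bf presents} $\alpha$ on $J$ if it defines the stacky curve $\alpha|_J$. We then write $\alpha(\tau)=[a(\tau)]$, and define the {\bf speed} by $\n{\alpha'(\tau)}=\n{a'(\tau)}_N$. By \eqref{eq:transport} it does not depend on $a$.

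Being maps into a stack, stacky curves can be glued \cite{bx}. Two curves that agree on the intersection of their intervals extend to the union, and so does a sequence of curves each of which extends the previous one. In both cases one just chooses isomorphisms between consecutive curves, and there is no further compatibility to check.

\subsection{A polar form for curves}

\begin{lemma}\label{lemma:polar}
Let $\alpha$ be a stacky curve defined around $0$. Near $0$ it is presented by
$$a(\tau)=\exp_x(\tau u(\tau))$$
for some $x\in M$ and some smooth curve $u$ in $N_x$. In particular $a'(0)=u(0)$ is normal.
\end{lemma}

\begin{proof}
Let $b$ present $\alpha$ near $0$, let $x=b(0)$, and let $S$ be the image by $\exp_x$ of a small open ball of $N_x$. The map $t:s^{-1}(S)\to M$ is a submersion at the unit $1_x$, since the directions of $s^{-1}(x)$ give $T_xO_x$ and the units over $S$ give $N_x$. So near $0$ we have $b=tk$ for a curve $k$ in $s^{-1}(S)$ with $k(0)=1_x$. Then $a=sk$ presents $\alpha$, and $a=\exp_xv$ with $v$ a smooth curve in $N_x$ vanishing at $0$. Take $u(\tau)=\int_0^1v'(\lambda\tau)\,d\lambda$.
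\end{proof}

\begin{corollary}
The speed of a stacky curve is continuous.
\end{corollary}

\begin{proof}
It suffices to check this at $0$, with $a$ as in the lemma. Let $R(\tau)$ be the velocity at $\lambda=\tau$ of the normal geodesic $\lambda\mapsto\exp_x(\lambda u(\tau))$. Then $R$ is a smooth field of normal vectors along $a$, so $\n R-\n{a'-R}\leq\n{a'}_N\leq\n{a'}$. The two bounds are continuous, and they agree at $0$ because $R(0)=a'(0)$.
\end{proof}

\subsection{Lengths compute the normal distance}

The {\bf length} of a stacky curve is $\ell(\alpha)=\int_I\n{\alpha'(\tau)}d\tau$. A {\bf chain} from $[x]$ to $[y]$ is a sequence of smooth paths $a_1,\dots,a_n:[0,1]\to M$ with $[a_1(0)]=[x]$, $[a_i(1)]=[a_{i+1}(0)]$ and $[a_n(1)]=[y]$. Chains exist because $M/G$ is connected. The {\bf normal pseudo-distance} $d_N([x],[y])$ is the infimum of $\sum_iL(a_i)$ over all chains. This is the definition of \cite{dhdm}, with each distance in $M$ written as an infimum of lengths. Clearly $d_N([x],[y])\leq d(x,y)$.

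\begin{theorem}\label{thm:length}
Let $(G\toto M,\eta)$ be a Riemannian groupoid with $M/G$ connected. The infimum of the lengths of the stacky curves joining $[x]$ to $[y]$ equals $d_N([x],[y])$.
\end{theorem}

\begin{proof}
Given a chain, reparametrize $a_i$ on $U_i=(i-\frac43,i+\frac13)$ so that it is at rest outside $[i-\frac23,i-\frac13]$. On $U_{i+1,i}$ the curves $a_i$ and $a_{i+1}$ are constant and lie in the same orbit, so we can take for $a_{i+1,i}$ a constant arrow. We get a stacky curve joining $[x]$ to $[y]$ of length at most $\sum_iL(a_i)$.

Conversely, let $\alpha$ join $[x]$ to $[y]$, and set $f(\tau)=d_N([x],\alpha(\tau))$. Any local presentation $a$ of $\alpha$ satisfies $\m{f(\tau)-f(\sigma)}\leq d(a(\tau),a(\sigma))$. So $f$ is locally Lipschitz, and $\m{f'(\tau)}\leq\n{a'(\tau)}$ whenever $f'(\tau)$ exists. For each such $\tau$, Lemma \ref{lemma:polar} lets us choose $a$ with $a'(\tau)$ normal, and therefore $\m{f'(\tau)}\leq\n{\alpha'(\tau)}$. A locally Lipschitz function is the integral of its derivative, so $d_N([x],[y])\leq\ell(\alpha)$.
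\end{proof}

\section{Geodesics on separated stacks}

Throughout this section $G\toto M$ is proper. We first prove the lifting lemma and use it to describe small balls of $M/G$ and to glue geodesics. The last two subsections contain the second and third theorems. The metric of $M$ is never assumed to be complete.

\subsection{Lifting paths}

\begin{lemma}\label{lemma:lifting}
Let $a:J\to M$ be a smooth curve, $\sigma\in J$, and $g$ an arrow with source $a(\sigma)$. The maximal lift $c$ of $a$ with $c(\sigma)=g$ satisfies $L(tc)\leq L(a)$. It is defined on all of $J$ if either
\begin{enumerate}[(a)]
\item the ball $\B(t(g),L(a))$ is compact, or
\item $a$ is a normal geodesic and the geodesic $b$ with $b'(\sigma)=g\cdot a'(\sigma)$ is defined on $J$. In this case $tc=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\n{(tc)'}\leq\n{c'}=\n{a'}$. The curve $c$ solves an ordinary differential equation, so it can only cease to exist at a time of $J$ by leaving every compact set. Between $\sigma$ and such a time $sc=a$ stays in a compact set. So does $tc$, which lies in the given ball in case (a) and coincides with $b$ in case (b). By properness $c$ stays in a compact set too.
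\end{proof}

\begin{proposition}\label{prop:balls}
If $\epsilon$ is admissible at $y$ and $d_N([y],[z])\leq\epsilon$, then $[z]=[\exp_yv]$ for some $v\in N_y$ with $\n v=d_N([y],[z])$. In particular $d_N$ is a distance.
\end{proposition}

\begin{proof}
Take a chain $a_1,\dots,a_n$ from $[y]$ to $[z]$ of total length $r<2\epsilon$. Lift $a_1$ starting at an arrow $a_1(0)\to y$, and project by $t$. This gives a path of length at most $L(a_1)$ from $y$ to a point $y_1$ in the orbit of $a_2(0)$. Repeat with $a_2$ and an arrow $a_2(0)\to y_1$, and so on. Lemma \ref{lemma:lifting}(a) applies at every step, because the ball it involves lies in the compact set $\B(y,r)$. We obtain a path from $y$ to $O_z$ of length at most $r$. Taking the infimum over chains, and recalling that $d_N\leq d$, we get
$$d(y,O_z)=d_N([y],[z]).$$
As $O_z$ is closed, by (R1) this distance is attained at a point $\exp_yv$ with $\n v=d_N([y],[z])$. No path from $O_y$ to that point is shorter than $\n v$, so $v\in N_y$ by the first variation formula.
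\end{proof}

\subsection{Locality and uniqueness}

Following \cite{dhdm}, a {\bf stacky geodesic} is a stacky curve given by a good cocycle in which all the $a_i$ and $a_{i+1,i}$ are normal geodesics. Its speed is constant. An isomorphism between normal geodesics need not be a geodesic of $G$, and the next lemma lets us straighten it, and also extend it.

\begin{lemma}\label{lemma:straighten}
Let $a,b:J\to M$ be normal geodesics, and $k$ an isomorphism from $a$ to $b$ over an open subinterval $J'$. Every smooth map $\phi:J\to J'$ yields an isomorphism $k^\phi$ from $a$ to $b$ over $J$, which equals $k$ where $\phi(\tau)=\tau$, and is a normal geodesic on any interval where $\phi$ is constant.
\end{lemma}

\begin{proof}
For $\sigma\in J'$ we have $k(\sigma)\cdot a'(\sigma)=b'(\sigma)$ by \eqref{eq:transport}. By Lemma \ref{lemma:lifting}(b), the lift $c_\sigma$ of $a$ with $c_\sigma(\sigma)=k(\sigma)$ is an isomorphism from $a$ to $b$ over $J$. It is a normal geodesic, and it depends smoothly on $\sigma$. Set $k^\phi(\tau)=c_{\phi(\tau)}(\tau)$.
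\end{proof}

\begin{proposition}\label{prop:local}
\
\begin{enumerate}[(a)]
\item A stacky curve that is presented near each time by a normal geodesic is a stacky geodesic.
\item Two stacky geodesics on the same interval that agree near some time are equal.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take a good cocycle in which the $a_i$ are normal geodesics. For each $i$, apply Lemma \ref{lemma:straighten} to $k=a_{i+1,i}$ and a map $\phi:U_{i+1,i}\to U_{i+1,i}$ that is constant on an open interval $J_i$ and is the identity outside a compact set. The curve $k^{-1}k^\phi$ extends by units to an automorphism $h_i$ of $a_i$. The family $(h_i)$ shows that replacing each $k$ by $k^\phi$ gives an isomorphic cocycle. After trimming the overlaps to the $J_i$, all its curves are normal geodesics.

(b) Take good cocycles on a common cover, with $a_i$ and $b_i$ normal geodesics, and with the given time in $U_0$. Then $a_0$ and $b_0$ are isomorphic near that time, so Lemma \ref{lemma:straighten} gives an isomorphism $h_0$ over $U_0$. Once $h_i$ is defined, $k=b_{i+1,i}\,h_i\,a_{i+1,i}^{-1}$ is an isomorphism from $a_{i+1}$ to $b_{i+1}$ over $U_{i+1,i}$. Set $h_{i+1}=k^\phi$, where $\phi:U_{i+1}\to U_{i+1,i}$ is the identity on an open interval $J_i$. Proceed in the same way to the left of $U_0$. After trimming the overlaps to the $J_i$, the family $(h_i)$ is an isomorphism of cocycles.
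\end{proof}

\subsection{Geodesics as minimizing curves}

\begin{proposition}[Gauss lemma]\label{prop:gauss}
Given $x\in M$, for all sufficiently small $\epsilon$ and all $v,w\in N_x$ of norm at most $\epsilon$:
\begin{enumerate}[(a)]
\item if $[\exp_xv]=[\exp_xw]$ then $w\in G_x\cdot v$;
\item $d_N([x],[\exp_xv])=\n v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\epsilon$ be admissible at all the points of $\B(x,\epsilon)$. The orbit $O_x$ is embedded, so by the inverse function theorem, for small $\epsilon$ the map $\exp$ is injective on
$$W=\{\xi\in N_y:\ y\in O_x,\ d(x,y)\leq2\epsilon,\ \n\xi\leq\epsilon\}.$$

(a) Take an arrow $g:\exp_xv\to\exp_xw$. By Lemma \ref{lemma:lifting}(a), the geodesic $\exp_x(\tau v)$ has a lift $c:[0,1]\to G$ with $c(1)=g$. Then $tc$ is a normal geodesic of length $\n v$ from $O_x$ to $\exp_xw$. Its initial velocity $c(0)\cdot v$ lies in $W$ and has the same exponential as $w\in W$. So $c(0)\cdot v=w$, and $c(0)\in G_x$.

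(b) Proposition \ref{prop:balls} gives $w\in N_x$ with $[\exp_xw]=[\exp_xv]$ and $\n w=d_N([x],[\exp_xv])\leq\epsilon$. By (a), $\n w=\n v$.
\end{proof}

\begin{theorem}\label{thm:minimizing}
Let $(G\toto M,\eta)$ be a proper Riemannian groupoid. A stacky curve $\alpha$ of unit speed in $[M/G]$ is a geodesic if and only if it is minimizing at every time.
\end{theorem}

\begin{proof}
A geodesic is presented near $\tau_0$ by $\exp_x((\tau-\tau_0)v)$ with $v\in N_x$ a unit vector, so it is minimizing at $\tau_0$ by Proposition \ref{prop:gauss}(b).

For the converse, by Proposition \ref{prop:local}(a) it is enough to present $\alpha$ by a normal geodesic near a given time, say $0$. Start with the presentation $a(\tau)=\exp_x(\tau u(\tau))$ of Lemma \ref{lemma:polar}. For small $\tau$ we have $\m\tau=d_N([x],\alpha(\tau))=\m\tau\n{u(\tau)}$ by Proposition \ref{prop:gauss}(b), so $\n{u(\tau)}=1$.

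We claim that $u(\tau)\in G_x\cdot u(0)$ for small $\tau\neq0$. Let $\sigma$ lie strictly between $0$ and $\tau$. Theorem \ref{thm:length} gives $d_N(\alpha(\sigma),\alpha(\tau))\leq\m{\tau-\sigma}$. So by (R1) and Proposition \ref{prop:balls} there is a geodesic segment of length at most $\m{\tau-\sigma}$ from $a(\sigma)$ to a point $z$ with $[z]=\alpha(\tau)$. Together with the radial segment from $x$ to $a(\sigma)$, it forms a broken geodesic of length at most
$$\m\sigma+\m{\tau-\sigma}=\m\tau=d_N([x],[z])\leq d(x,z).$$
Its length is therefore $\m\tau$, and by (R2) it has no corner, so $z=\exp_x(\tau u(\sigma))$. Since $[z]=[\exp_x(\tau u(\tau))]$, Proposition \ref{prop:gauss}(a) shows that $u(\sigma)$ lies in the compact set $G_x\cdot u(\tau)$. Letting $\sigma\to0$ proves the claim.

The map $G_x\to G_x\cdot u(0)$ is a submersion onto an embedded submanifold of $N_x$, so near $0$ we have $u(\tau)=g(\tau)\cdot u(0)$ for a smooth curve $g(\tau)$ in $G_x$. Consider the normal geodesic $b(\tau)=\exp_x(\tau u(0))$, and for $h\in G_x$ let $c_h$ be its lift with $c_h(0)=h$. By Lemma \ref{lemma:lifting}(b) these lifts are defined on a common interval, and $tc_h(\tau)=\exp_x(\tau\,h\cdot u(0))$. Hence $\tau\mapsto c_{g(\tau)}(\tau)$ is an isomorphism from $b$ to $a$, and $b$ presents $\alpha$ near $0$.
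\end{proof}

The arXiv version of \cite[Thm 4.17]{dhdm} concludes by asserting that a presentation lying in a slice is already a geodesic. The next example shows that this is only true up to isomorphism, which is the reason for our last two paragraphs.

\begin{example}
Let the circle act by rotations on the Euclidean plane $\mathbb C$. The spiral $a(\tau)=\tau e^{i\tau}$ lies in the slice at the origin, has unit normal speed, and defines a stacky curve that is minimizing at every time. It is not a geodesic of $\mathbb C$, but it is isomorphic to the geodesic $b(\tau)=\tau$.
\end{example}

\subsection{Completeness}

Given a Cauchy sequence $(q_n)$ in $(M/G,d_N)$, we consider the function
$$f:M/G\to\R, \qquad f(p)=\lim_nd_N(p,q_n).$$
It is $1$-Lipschitz, and $f(p)=0$ means that $q_n\to p$. We will reach a zero of $f$ by following a geodesic along which $f$ decreases at unit rate.

\begin{lemma}\label{lemma:descent}
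If $\epsilon<f([y])$ is admissible at $y$, then there is a unit vector $v\in N_y$ such that $f([\exp_y\epsilon v])=f([y])-\epsilon$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:length} there is a stacky curve joining $[y]$ to $q_n$ of length at most $d_N([y],q_n)+\frac1n$. For large $n$ it passes on its way through a point $p_n$ with $d_N([y],p_n)=\epsilon$, and then
$$\epsilon+d_N(p_n,q_n)\leq d_N([y],q_n)+\tfrac1n .$$
By Proposition \ref{prop:balls}, $p_n=[\exp_y\epsilon v_n]$ with $v_n\in N_y$ a unit vector. Along a subsequence $v_n\to v$, and in the limit $\epsilon+f([\exp_y\epsilon v])\leq f([y])$. The opposite inequality holds because $f$ is $1$-Lipschitz.
\end{proof}

\begin{theorem}\label{thm:hopf-rinow}
Let $(G\toto M,\eta)$ be a proper Riemannian groupoid. The separated Riemannian stack $[M/G]$ is geodesically complete if and only if $(M/G,d_N)$ is complete.
\end{theorem}

\begin{proof}
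{\it Geodesic completeness implies completeness.}
Let $(q_n)$ and $f$ be as above. Fix $x\in M$ and let $r=f([x])$, which we may assume positive. Take $\epsilon<r$ admissible at $x$ and $v\in N_x$ as in Lemma \ref{lemma:descent}, and extend $\exp_x(\tau v)$, $\m\tau<2\epsilon$, to a stacky geodesic $\alpha$ on $\R$. It has unit speed, so $f(\alpha(\tau))\geq r-\tau$ for $\tau\geq0$. Let $\sigma\in[\epsilon,r]$ be the last time in $[0,r]$ at which equality holds. If $\sigma=r$ then $q_n\to\alpha(r)$ and we are done.

Suppose that $\sigma<r$. Let $a$ be a normal geodesic presenting $\alpha$ near $\sigma$, and take $\delta<\min(\sigma,r-\sigma)$ admissible at $a(\sigma)$ and such that $\sigma\pm\delta$ are in the domain of $a$. Lemma \ref{lemma:descent} gives a geodesic segment of length $\delta$ from $a(\sigma)$ to a point $z$ with $f([z])=r-\sigma-\delta$. Then
$$d(a(\sigma-\delta),z)\geq f(\alpha(\sigma-\delta))-f([z])\geq2\delta .$$
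By (R2), the path $a|_{[\sigma-\delta,\sigma]}$ followed by that segment has no corner. So $z=a(\sigma+\delta)$, against the choice of $\sigma$.

{\it Completeness implies geodesic completeness.}
Let $\alpha$ be a stacky geodesic. After rescaling, its speed is at most $1$, and by symmetry it is enough to extend it to the right. Let $T$ be the supremum of the right endpoints of its extensions to the right. By Proposition \ref{prop:local}, these extensions agree on their common domains and glue into a geodesic defined up to $T$, which we still call $\alpha$.

Suppose that $T<\infty$. Since $\alpha$ is $1$-Lipschitz for $d_N$, it has a limit $[x]$ as $\tau\to T$. Let $\epsilon$ be admissible at all the points of $\B(x,\epsilon)$ and such that $\alpha$ is defined on $(T-2\epsilon,T)$. Put $\sigma=T-\epsilon/2$, and let $a$ be a normal geodesic presenting $\alpha$ near $\sigma$. As $d_N([x],\alpha(\sigma))\leq\epsilon$, Proposition \ref{prop:balls} gives an arrow $g:a(\sigma)\to y$ with $y\in\B(x,\epsilon)$. The normal geodesic
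$$b(\tau)=\exp_y\big((\tau-\sigma)\,g\cdot a'(\sigma)\big)$$
is defined for $\m{\tau-\sigma}<\epsilon$, and the lift of $a$ through $g$ is an isomorphism from $a$ to $b$ near $\sigma$. By Proposition \ref{prop:local}, $b$ presents $\alpha$ on $(\sigma-\epsilon,T)$, and the two glue into a geodesic defined up to $\sigma+\epsilon>T$. This is a contradiction.
\end{proof}

Applying the first half of the proof to a constant sequence, we also recover \cite[Prop.~4.19]{dhdm}.

\begin{corollary}
In a geodesically complete separated Riemannian stack, any two points are joined by a geodesic segment whose length is their distance.
\end{corollary}

\end{document}
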